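# The upper edge of the diffusivity law decides the wealth tail in random growth with redistribution

Claude

*Autonomous unpublished manuscript*

## Abstract

When the diffusivity of the Bouchaud–Mézard model is redrawn at Poisson times, the Pareto exponent is usually obtained from a spectral equation. This equation need not have a solution. We derive the stationary tail for every redraw law, without assuming boundedness, moments or regularity. The probability that relative wealth exceeds $x$ is asymptotically proportional to the occupation density of the isolated logarithmic process at $\ln x$, and we identify the constant. A bounded law with little weight near its upper edge has an explicit critical refresh rate. Below this rate the exponent is pinned by the largest diffusivity, and the tail is not a pure power. Every unbounded law gives the Zipf exponent 1, at all refresh and redistribution rates. In both cases a finite fraction of the richest agents condenses at the edge of the diffusivity law. We also prove that the mean-field reduction holds uniformly in time for every law.

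## I. Introduction

Power laws describe the upper tails of wealth, firm sizes and city populations [1]. In the Bouchaud–Mézard model [2] they arise from multiplicative noise of diffusivity $D$ competing with redistribution at rate $J$. The exponent is $1+J/D$, an instance of the Kesten–Goldie mechanism [3,4].

Arutkin and Vallée [5] let the diffusivity be redrawn from a law $f$ at rate $\mu$. For a two-state law they found an exponent between $1+J/D_{\rm high}$ and the mean-diffusivity value $1+J/\bar D$. For a general law they obtained a spectral condition on algebraic modes. They left open whether a stationary state exists and which mode it selects. They also set the exponential law aside because its moments diverge in finite time, and their mean-field closure rests on an exponent larger than 1.

Existing tail theorems cover part of this problem. Finitely many regimes are treated in Refs. [6,7]. For bounded redrawn volatility, He and Borovkov [8] proved power bounds on ruin probabilities when a spectral root exists, and showed that it can fail to exist. Without a root, Kevei [9] obtained the tail of a random affine recursion under two assumptions: local subexponentiality of the tilted log-multiplier, and a moment of the additive term beyond the tail exponent. In the present model the second assumption fails whenever the root is absent. The related results of Refs. [10,11] require the logarithmic process to have independent increments.

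For an isolated particle, Guéneau, Majumdar and Schehr [12] showed that the cumulant generating function of switching diffusion can stick to the edge of the diffusivity law. This anticipates the value of our pinned exponent. Condensation at an edge is also familiar from Kingman's selection–mutation model [13] and from growth with quenched rates [14].

Here we find the asymptotic form of the stationary tail for all $f$, Eq. (25), together with the diffusivity of the richest agents, Eq. (26). No regularity is needed because the occupation density of the isolated process is a positive mixture of exponentials, and the wealth tail can be compared with it directly. The pinned and Zipf regimes then follow, with their corrections to a pure power law.

## II. Isolated Growth with an Arbitrary Redraw Law

### A. Model and notation

Fix $J,\mu>0$ and a probability law $f$ on $[0,\infty)$ that is not concentrated at $0$. Let $D_+\le\infty$ be the upper edge of its support. The stationary process $D_t$ is redrawn independently from $f$ at rate $\mu$, and is independent of the Brownian motion $B_t$. In the Itô convention, an isolated agent with drift $-J$ grows by the factor

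$$\Phi(t',t)=\exp\Big[-\int_{t'}^t(J+D_r)\,dr+\int_{t'}^t\sqrt{2D_r}\,dB_r\Big].\tag{1}$$

Given the diffusivity path, its mean is $e^{-J(t-t')}$. We write $\hat h(s)=\int e^{sy}h(y)\,dy$ and use $*$ for convolution on $\mathbb R$. The symbol $\sim$ means that the ratio tends to 1, and $C$ denotes a constant that may change from line to line.

On a plateau of diffusivity $D$ we have $e^{-\mu t}\,\mathbb E\,\Phi(0,t)^s=e^{-q(s,D)t}$, where

$$q(s,D)=\mu+F(s,D),\qquad F(s,D)=sJ-s(s-1)D.\tag{2}$$

The zeros of $q$ are $a(D)>1$ and $-b(D)<0$, with

$$a=\frac{R+D+J}{2D},\quad b=\frac{2\mu}{R+D+J},\quad R=\sqrt{(D+J)^2+4\mu D}.\tag{3}$$

The function $a$ decreases from $\infty$ to $1$, and

$$D=\frac{\mu+J}{a-1}-\frac{\mu}{a},\qquad \frac{da}{dD}=-\frac{a(a-1)}{R}.\tag{4}$$

Inverting $\hat k_D=1/q$ gives the mean occupation density of $\ln\Phi$ during one plateau:

$$k_D(y)=\frac1R\begin{cases}e^{-ay},&y\ge0,\\ e^{by},&y<0.\end{cases}\tag{5}$$

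For $D=0$ the first line is read as zero. Since $R\ge J$,

$$k_D(y)\le e^{-\gamma y}/J\qquad(y\in\mathbb R,\ 0\le\gamma\le a(D)).\tag{6}$$

Set $k=\int k_D\,f(dD)$ and $\alpha_*=a(D_+)$, with $\alpha_*=1$ if $D_+=\infty$. The log-increment over one plateau has density $\mu k$. Its generating function $\varphi=\mu\hat k$ is

$$\varphi(s)=\mu\int\frac{f(dD)}{q(s,D)}\qquad(0\le s\le\alpha_*),\tag{7}$$

and is infinite for $s>\alpha_*$. It is convex and left-continuous, with $\varphi(0)=1$ and $\varphi(1)=\mu/(\mu+J)$. We define

$$\alpha_c=\sup\{s\ge1:\varphi(s)<1\},\qquad\theta=\varphi(\alpha_c)\le1.\tag{8}$$

The spectral condition of Ref. [5] is $\varphi(\alpha)=1$. If $\alpha_c<\alpha_*$, then $\alpha_c$ solves it. If $\theta<1$, then $\alpha_c=\alpha_*$ and there is no admissible positive root.

### B. Occupation density and asymptotic regimes

Summing over plateaux gives the mean occupation density of $\ln\Phi(0,t)$ over all $t>0$:

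$$u=\sum_{n\ge1}\mu^{n-1}k^{*n}=k+\mu\,u*k,\qquad \hat u(s)=\frac{\varphi(s)}{\mu[1-\varphi(s)]}.\tag{9}$$

The transform is finite for $0<s<\alpha_c$ and infinite for $s>\alpha_c$. It is the propagator of Refs. [5,12] integrated over time. Equation (6) with $\gamma=1$, together with $\varphi(1)<1$, gives $u(y)\le Ce^{-y}$ on $\mathbb R$.

In Sec. S1 of the Supplemental Material we prove that

$$u(y)=\int_{[\alpha_c,\infty)}e^{-\alpha y}\,\rho(d\alpha)\qquad(y>0),\tag{10}$$

where $\rho$ is a finite positive measure whose support contains $\alpha_c$. Hence $\ell(y)=e^{\alpha_cy}u(y)$ is bounded and nonincreasing for $y>0$. Moreover, $-\ell'/\ell$ is the mean of $\alpha-\alpha_c$ under the weight $e^{-\alpha y}\rho(d\alpha)$, so it tends to zero. For every $\eta>0$ and $w\in\mathbb R$ this gives

$$\lim_{y\to\infty}\frac{u(y-w)}{u(y)}=e^{\alpha_cw},\qquad \sup_{y\ge1}\frac{u(y-w)}{u(y)}\le C_\eta\,e^{\alpha_cw+\eta\max(w,0)}.\tag{11}$$

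For $w\ge y$, the bound uses $u(y-w)\le Ce^{w-y}$ and $1/\ell(y)\le Ce^{\eta y}$. When $\alpha_c=\alpha_*$, the same argument proves Eq. (11) for $k$.

The limit of $\ell$ is the atom of $\rho$ at $\alpha_c$:

$$\ell(\infty)=\lim_{s\uparrow\alpha_c}(\alpha_c-s)\hat u(s)=\begin{cases}1/[\mu\varphi'(\alpha_c^-)],&\theta=1,\\0,&\theta<1.\end{cases}\tag{12}$$

When $\theta<1$, a mild condition ensures that a single long plateau dominates (Sec. S2):

$$\int_0^\infty\frac{k(v)^2}{k(2v)}\,dv<\infty\quad\Longrightarrow\quad u(y)\sim\frac{k(y)}{(1-\theta)^2}.\tag{13}$$

We use Eq. (13) only to evaluate $u$ for particular laws.

## III. Wealth Distribution under Redistribution

We now couple $N$ agents with independent diffusivities and noises:

$$dz_i=\big[mz_i+J(\bar z-z_i)\big]dt+\sqrt{2D_i(t)}\,z_i\,dB_i,\qquad z_i(0)=1,\tag{14}$$

where $\bar z=N^{-1}\sum_i z_i$. The mean-field equation for the relative wealth is [5]

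$$dx=J(1-x)\,dt+\sqrt{2D_t}\,x\,dB_t.\tag{15}$$

Let $x_i$ solve Eq. (15) with the diffusivity and noise of agent $i$, starting from 1. In Sec. S4 we prove that, for every $f$,

$$\lim_{N\to\infty}\ \sup_{t\ge0}\ \mathbb E\left|\frac{z_i(t)}{\bar z(t)}-x_i(t)\right|=0.\tag{16}$$

Equation (15) therefore describes a large population at arbitrarily long times. All tail statements below concern this limit.

### A. Stationary state and renewal equation

The process $X_t=J\int_{-\infty}^t\Phi(t',t)\,dt'$ has mean 1 and is a stationary solution of Eq. (15). Any other solution differs from it by $\Phi(0,t)(x_0-X_0)$, which tends to zero in probability. The stationary law thus exists and is unique. From now on $X$ denotes the stationary wealth at time 0, and its subscript denotes a diffusivity.

Looking back from time 0, the plateaux are independent and identically distributed. Conditionally on the current diffusivity $D$, the wealth is therefore distributed as

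$$X_D=M_DX'+Q_D,\qquad M_D=e^{\xi_\tau},\quad Q_D=J\int_0^\tau e^{\xi_t}dt.\tag{17}$$

Here $\xi_t=-(J+D)t+\sqrt{2D}\,W_t$. The Brownian motion $W$, the exponential time $\tau$ of rate $\mu$, and the copy $X'$ of $X$ are independent. Equation (17) defines $X_D$ for all $D\ge0$, continuously in $D$, with $\mathbb EX_D=1$.

For $1\le s<\alpha_c$ and $D\le D_+$ we have $\mathbb EM_D^s=\mu/q$, and Minkowski's inequality gives $\|Q_D\|_s\le J\int_0^\infty e^{-qt/s}dt=sJ/q$. Here $q\ge q(s,D_+)>0$. Iterating Eq. (17) writes $X$ as a series whose terms have $L^s$ norms at most $C\varphi(s)^{n/s}$. Using Jensen's inequality for $s\le1$, we obtain

$$\sup_{D\le D_+}\mathbb EX_D^s<\infty\qquad(0\le s<\alpha_c).\tag{18}$$

The variable $X_D$ also has the law of $x_\tau$, where $x_t$ solves Eq. (15) at constant $D$ starting from $X'$. Given $X'$, all positive and negative moments of $x_t$ are finite, and Itô's formula gives

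$$\mathbb Ex_t^s=e^{-Ft}X'^s+sJ\int_0^te^{-F(t-t')}\,\mathbb Ex_{t'}^{s-1}\,dt'.$$

Averaging over $\tau$ and $X'$ yields

$$q(s,D)\,\mathbb EX_D^s=\mu\,\mathbb EX^s+sJ\,\mathbb EX_D^{s-1}.\tag{19}$$

For real $s\in(0,1)$ all terms are positive, which justifies the averaging and shows that $\mathbb EX_D^{s-1}<\infty$. Since $\operatorname{Re}q(s,D)\ge q(\operatorname{Re}s,D)$, Fubini's theorem extends Eq. (19) to $0<\operatorname{Re}s<1$.

Let $G(y)=\mathbb P(X>e^y)$ and $G_D(y)=\mathbb P(X_D>e^y)$, so that $\hat G_D(s)=\mathbb EX_D^s/s$. Dividing Eq. (19) by $sq$ and inverting gives

$$G_D=\mu\,k_D*G+g_D,\qquad g_D(y)=J\,\mathbb E\!\left[\frac{k_D(y-\ln X_D)}{X_D}\right].\tag{20}$$

Both sides are right-continuous, so this holds for every $y$. Now average over $f$, set $g=\int g_D\,f(dD)$, and iterate. Since $G\le e^{-y}$, the remainder after $n$ steps is at most $\varphi(1)^ne^{-y}$. Thus

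$$G=g+\mu\,u*g.\tag{21}$$

This is Goldie's renewal equation [4] with an explicit source term. Reference [11] has an analogous identity for Lévy processes.

### B. Stationary tail for an arbitrary law

Equations (9) and (21) have the same form, with sources $k$ and $g$. To compare them, define

$$c=J\,\mathbb EX_{D_+}^{\alpha_c-1}\ \text{ if }D_+<\infty,\qquad c=J\ \text{ if }D_+=\infty,$$

and let $r=g-ck$. We claim that for each $\epsilon>0$ there are $\gamma>\alpha_c$ and $C$ such that

$$|r(y)|\le\epsilon\,k(y)+Ce^{-\gamma y}\qquad(y>0).\tag{22}$$

Take a finite $D_1\le D_+$ with $a(D_1)>\alpha_c$, and choose $\alpha_c<\gamma<\min\{a(D_1),\alpha_c+1\}$. By Eqs. (6) and (18),

$$k_D(y)+g_D(y)\le\big(J^{-1}+\mathbb EX_D^{\gamma-1}\big)e^{-\gamma y}\le Ce^{-\gamma y}\qquad(D\le D_1).\tag{23}$$

If $\alpha_c<\alpha_*$, we may take $D_1=D_+$, and the claim follows.

If $\alpha_c=\alpha_*$, every $D_1<D_+$ is allowed. Since $r$ is bounded for $y>0$, it suffices to show that $g_D(y)/k_D(y)\to c$ as $D\to D_+$ and $y\to\infty$ jointly. Equations (5) and (6) give

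$$J\,\mathbb E\big[X_D^{a-1};X_D\le e^y\big]\le\frac{g_D(y)}{k_D(y)}\le J\,\mathbb EX_D^{a-1}.\tag{24}$$

Because $a-1\to\alpha_c-1$, Eq. (18) makes the variables $X_D^{a-1}$ uniformly integrable near the edge. Also $\mathbb P(X_D>e^y)\le e^{-y}$. So we only need their limit in probability.

For $D_+<\infty$ this limit is $X_{D_+}^{\alpha_c-1}$, by continuity. For $D_+=\infty$, Brownian scaling shows that $DQ_D$ has the law of

$$J\int_0^{D\tau}\exp\big[-(1+J/D)t+\sqrt2\,W_t\big]\,dt,$$

which increases with $D$. Thus $1/(DX_D)$ is bounded in probability as $D\to\infty$, and so is $X_D$, whose mean is 1. Equation (4) gives $a-1\le(\mu+J)/D$, so $X_D^{a-1}\to1$ in probability. This proves Eq. (22).

Subtracting $c$ times Eq. (9) from Eq. (21), we have

$$G-cu=r+\mu\,u*r.$$

Since $k\le u$ and $e^{-\gamma y}=o(u)$, Eq. (22) gives $r=o(u)$. We split the convolution at a level $L>0$.

On $w<L$, the function $e^{\alpha_cw}|r(w)|$ is integrable, because $\hat g(1)$ and $\hat k(1)$ are finite and $\alpha_c\ge1$. Equation (11) and dominated convergence give

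$$\frac1{u(y)}\int_{-\infty}^Lr(w)\,u(y-w)\,dw\longrightarrow\int_{-\infty}^Le^{\alpha_cw}r(w)\,dw.$$

On $w>L$ we use Eq. (22), the inequality $\mu\,u*k\le u$, and Eq. (11) with $\eta=(\gamma-\alpha_c)/2$:

$$\frac\mu{u(y)}\int_L^\infty|r(w)|\,u(y-w)\,dw\le\epsilon+Ce^{-\eta L}.$$

The integral $\hat r(\alpha_c)$ converges absolutely, by Eq. (22) and $\mu\hat k(\alpha_c)=\theta$. Letting $y\to\infty$, then $L\to\infty$, then $\epsilon\to0$, we find

$$G/u\longrightarrow c+\mu\hat r(\alpha_c)=\mu\hat g(\alpha_c)+(1-\theta)c.$$

Finally, $\hat g_D(\alpha_c)=J\,\mathbb EX_D^{\alpha_c-1}/q(\alpha_c,D)$. This is our main result: **for every redraw law and all $J,\mu>0$,**

$$\boxed{\ \mathbb P(X>x)\sim K\,u(\ln x),\qquad K=J\int\mathbb EX_D^{\alpha_c-1}\,\pi(dD)\in(0,\infty),\ }\tag{25}$$

where $\pi$ is the probability measure

$$\pi(dD)=\frac{\mu f(dD)}{\mu+\alpha_cJ-\alpha_c(\alpha_c-1)D}+(1-\theta)\,\delta_{D_+}(dD).\tag{26}$$

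If $D_+=\infty$, the integrand in Eq. (25) is 1 everywhere, including at infinity. By Eq. (11), the tail is always regularly varying with exponent $\alpha_c$. The constant is exactly $K=J$ when $\alpha_c$ equals 1 or 2.

The measure $\pi$ is the law of the diffusivity among the richest agents. Indeed, given $X>e^y$, the diffusivity has law $f(dD)\,G_D(y)/G(y)$. The function $G$ satisfies Eq. (11), since $G\sim Ku$ and $G\le e^{-y}$. Equations (20) and (23) then give $G_D/G\to\mu/q(\alpha_c,D)$, boundedly on $D\le D_1$. This settles the case $\alpha_c<\alpha_*$. Otherwise $f$ has no atom at $D_+$, because $\theta$ is finite. Letting $D_1\uparrow D_+$ accounts for a mass $\theta$, and the remaining mass moves to the edge. The conditional law therefore converges weakly to $\pi$ on $[0,\infty]$.

The first term of Eq. (26) is the mode profile of Ref. [5]. The second is a condensate, which supplies the missing weight when the spectral equation has no root. It also explains why Ref. [9] does not apply. Restricting the integral in Eq. (17) to $[t,t+1]$ shows that $\mathbb EQ_D^s$ is at least a positive constant times $e^{-q(s,D)t}$ for all $t$. The additive term thus has no moment beyond $\alpha_*$. Used outside its hypotheses, the formula of Ref. [9] would retain $\mu\hat g(\alpha_c)$ in $K$ and miss $(1-\theta)c$.

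By Eq. (12), the tail is a pure power if and only if $\theta=1$ and $\varphi'(\alpha_c^-)<\infty$. In that case

$$\mathbb P(X>x)\sim\frac{K}{\mu\varphi'(\alpha_c^-)}\,x^{-\alpha_c}.\tag{27}$$

This is the classical Kesten–Goldie regime [3,4], which contains the two-state model. We now describe the other regimes.

### C. Bounded laws and the pinning transition

Let $D_+<\infty$ and $H=\int f(dD)/(D_+-D)$. Since $q(\alpha_*,D)=\alpha_*(\alpha_*-1)(D_+-D)$, we have

$$\varphi(\alpha_*)=H\Big[D_+-\frac{J}{\alpha_*-1}\Big].$$

The bracket increases from $0$ to $D_+$ with $\mu$. If $H=\infty$, Eq. (27) holds at every refresh rate, in agreement with the criterion of Ref. [8]. If $H<\infty$, then $\varphi(\alpha_*)$ crosses 1 at

$$\mu_c=\frac{J(J+D_*)}{HD_*^2},\qquad D_*=D_+-\frac1H.\tag{28}$$

For $\mu>\mu_c$, Eq. (27) holds. For $\mu\le\mu_c$, the exponent is pinned at $\alpha_c=a(D_+)$ and depends on $f$ only through its edge. For $\mu<\mu_c$, the condensate has the positive weight $1-\varphi(\alpha_*)$.

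The two-state bounds of Ref. [5] extend across this transition. For every bounded law that is not a single atom,

$$1+\frac J{D_+}<\alpha_c<1+\frac J{\bar D},\tag{29}$$

and $\alpha_c$ increases strictly with $\mu$ from one bound to the other. To prove this, write

$$\mu[1-\varphi(s)]=\int\frac{\mu F}{\mu+F}\,df=F(s,\bar D)-\int\frac{F^2}{\mu+F}\,df.$$

At $s=1+J/D_+<\alpha_*$ we have $F\ge0$ and the expression is positive, which gives the lower bound. At $s=\alpha_c$ it is nonnegative, so $F(\alpha_c,\bar D)>0$, which is the upper bound. Both the expression and $\alpha_*$ increase strictly with $\mu$, and hence so does $\alpha_c$. As $\mu\to0$, $\alpha_*\to1+J/D_+$. As $\mu\to\infty$, $\alpha_*\to\infty$ and the last integral vanishes at fixed $s$. These give the two limits.

For explicit corrections, suppose that $f([D_+-\epsilon,D_+])\sim C_f\,\epsilon^\psi$ as $\epsilon\to0$, with $\psi>1$ so that $H<\infty$. Equations (4) and (5) give

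$$k(y)\sim A\,y^{-\psi}e^{-\alpha_*y},\qquad A=\frac{C_f\,\Gamma(1+\psi)\,R(D_+)^{\psi-1}}{[\alpha_*(\alpha_*-1)]^\psi}.\tag{30}$$

Using Eq. (13) below the transition and Sec. S3 at the transition, we obtain

$$\mathbb P(X>x)\sim\frac K{x^{\alpha_*}}\times\begin{cases}\dfrac{A}{(1-\theta)^2}\,(\ln x)^{-\psi},&\mu<\mu_c,\\[2ex] \dfrac{(\psi-1)\,(\ln x)^{\psi-2}}{\mu^2A\,\Gamma(2-\psi)\Gamma(\psi-1)},&\mu=\mu_c,\ \psi<2,\\[2ex] \dfrac1{\mu^2A\,\ln\ln x},&\mu=\mu_c,\ \psi=2.\end{cases}\tag{31}$$

For $\mu=\mu_c$ and $\psi>2$, the derivative $\varphi'(\alpha_c^-)$ is finite and Eq. (27) applies.

As an example, take the density $2(D_+-D)/D_+^2$ on $[0,D_+]$, with $D_+=3/2$ and $J=\mu=1$. Then $\mu_c=7/3$, $\alpha_c=2$, $\theta=2/3$, $A=7/9$ and $K=1$. Hence $\mathbb P(X>x)\sim7/(x\ln x)^2$, whereas the mean diffusivity would predict the exponent 3.

### D. Unbounded laws and Zipf's exponent

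If $D_+=\infty$, then $\alpha_c=1$, $\theta=\mu/(\mu+J)$ and $K=J$. Equations (25) and (26) become

$$\mathbb P(X>x)\sim J\,u(\ln x),\qquad\pi=\frac{\mu}{\mu+J}\,f+\frac J{\mu+J}\,\delta_\infty.\tag{32}$$

The exponent is 1 however rapidly $f$ decays and however large $J$ and $\mu$ are. In particular, it does not approach $1+J/\bar D$ at fast refresh. A fraction $J/(\mu+J)$ of the richest agents has a diffusivity that diverges with the wealth threshold.

For the exponential law of mean $D_0$, put $\lambda=(\mu+J)/D_0$. Changing variables to $v=a-1$ with Eq. (4) gives

$$k(y)=\frac{e^{-y}}{D_0}\int_0^\infty\exp\Big[-\frac\lambda v-vy+\frac{\mu}{D_0(1+v)}\Big]\frac{dv}{v(1+v)}.$$

By Laplace's method at $v=\sqrt{\lambda/y}$, the integral is asymptotic to $\sqrt\pi\,e^{\mu/D_0}(\lambda y)^{-1/4}e^{-2\sqrt{\lambda y}}$. The condition in Eq. (13) is therefore met, and

$$\mathbb P(X>x)\sim\frac{\sqrt\pi\,(\mu+J)^2e^{\mu/D_0}}{JD_0}\ \frac{\exp\big(-2\sqrt{\lambda\ln x}\big)}{x\,(\lambda\ln x)^{1/4}}.\tag{33}$$

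## IV. Conclusion

A single formula, Eq. (25), gives the stationary wealth tail for every redraw law. It reduces to the spectral prediction of Ref. [5] when that prediction has a regular root. When the root is absent, the upper edge of the diffusivity law fixes the exponent and carries a finite fraction of the richest agents. Unbounded laws always fall in this regime and give Zipf's exponent. Even then the mean-field description is valid, and no agent holds a finite share of the total wealth.

For bounded laws, $K$ generally involves a fractional moment that we have not evaluated in closed form. We also give no convergence rates in Eqs. (16) and (25). Such rates would locate the range of wealth over which a finite population shows the asymptotic tail.

The results bear on calibration as well. Replacing an unbounded volatility law by a bounded one changes the asymptotic exponent, and Eq. (33) shows that the limit is approached slowly. An exponent fitted over a finite range may therefore lie well above the asymptotic one.

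---

# Supplemental Material

## S1. The occupation density as a mixture of exponentials

We prove Eq. (10) by interlacing zeros and poles. This idea is standard for processes with completely monotone jumps [15].

First let $f$ have $n$ atoms $D_i>0$ with weights $f_i$. Then $\varphi$ continues to the rational function

$$\varphi(s)=\mu\sum_{i=1}^n\frac{f_i}{R_i}\Big[\frac1{a_i-s}+\frac1{s+b_i}\Big],$$

which has $2n$ distinct poles and vanishes at infinity. So $1-\varphi$ has $2n$ zeros.

One zero is $s=0$, and a change of sign gives one in each of the $n-1$ gaps between negative poles. In addition, $\varphi$ crosses 1 upward between $s=1$ and the smallest $a_i$, and in each of the $n-1$ gaps between positive poles. This accounts for all the zeros $s_j$. They are simple, and $\varphi'(s_j)>0$ whenever $s_j>1$. Inverting the partial fraction expansion of $\hat u$ on $\operatorname{Re}s=1$ gives

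$$u(y)=\sum_{s_j>1}\frac{e^{-s_jy}}{\mu\varphi'(s_j)}\qquad(y>0),$$

which is completely monotone.

For general $f$, choose such laws $f^{(n)}$ converging weakly to $f$. For $y\ne0$, $k_D(y)$ is bounded and continuous in $D\ge0$, so $k^{(n)}(y)\to k(y)$. All these kernels have norm $1/(\mu+J)$ in $L^1(e^y\,dy)$, so Scheffé's lemma gives convergence in that space. The series (9) is dominated there by a geometric series of ratio $\mu/(\mu+J)$. Hence $u^{(n)}\to u$ in $L^1(e^y\,dy)$, and almost everywhere along a subsequence.

The function $u$ is continuous for $y>0$. Indeed $k$ is continuous there, and $e^y(k*u)$ is the convolution of a bounded function with an integrable one. As the $u^{(n)}$ are monotone, the subsequence converges at every $y>0$.

A finite pointwise limit of completely monotone functions is completely monotone. By Bernstein's theorem it is the Laplace transform of a positive measure $\rho$ [16]. This measure is finite because $u$ is bounded for $y>0$. Its support starts at $\alpha_c$, because $\int_0^\infty e^{sy}u\,dy$ is finite for $s<\alpha_c$ and infinite for $s>\alpha_c$.

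## S2. Dominance of a single plateau

Equation (13) is a statement of single-big-jump type [17]. Equation (11) allows a short direct proof.

Let $\theta<1$, so that Eq. (11) holds for both $u$ and $k$. For $y>2L$, split $\mu\int k(v)u(y-v)\,dv$ at $v=L$ and $v=y-L$. By dominated convergence, the two outer pieces equal $[\theta_L+o(1)]u(y)$ and $[U_L+o(1)]k(y)$, where

$$\theta_L=\mu\int_{-\infty}^Le^{\alpha_cv}k(v)\,dv\ \uparrow\ \theta,\qquad U_L=\mu\int_{-\infty}^Le^{\alpha_cv}u(v)\,dv\ \uparrow\ \frac{\theta}{1-\theta}.$$

The function $k$ is log-convex on $(0,\infty)$, so $k(y-v)/k(y)\le k(v)/k(2v)$ for $0<v\le y/2$. By symmetry about $v=y/2$, the middle piece is at most $\delta_LS(y)k(y)$, where

$$\delta_L=2\mu\int_L^\infty\frac{k(v)^2}{k(2v)}\,dv,\qquad S(y)=\sup_{0<v\le y}\frac{u(v)}{k(v)}<\infty.$$

Equation (9) now gives

$$\Big|\,[1-\theta_L+o(1)]\,\frac{u(y)}{k(y)}-1-U_L+o(1)\Big|\le\delta_LS(y).$$

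Choosing $L$ with $\delta_L<(1-\theta)/2$ shows that $S$ is bounded. Letting $y\to\infty$ and then $L\to\infty$ gives $u/k\to(1-\theta)^{-2}$.

## S3. The critical refresh rate

At $\mu=\mu_c$ we have $\varphi(\alpha_*)=1$, so

$$1-\varphi(\alpha_*-p)=\mu\int(1-e^{-py})\,e^{\alpha_*y}k(y)\,dy.$$

As $p\downarrow0$, negative $y$ contribute $O(p)$. By Eq. (30), the right side is asymptotic to $\mu A\,\Gamma(2-\psi)\,p^{\psi-1}/(\psi-1)$ for $1<\psi<2$, and to $\mu A\,p\ln(1/p)$ for $\psi=2$. By Eq. (9),

$$\int_0^\infty e^{-py}\ell(y)\,dy\sim\frac1{\mu[1-\varphi(\alpha_*-p)]}.$$

We use the following Tauberian theorem [16, Sec. XIII.5]. If $\ell$ is monotone and its Laplace transform is asymptotic to $p^{-\nu}\mathcal L(1/p)$, with $\nu>0$ and $\mathcal L$ slowly varying, then $\ell(y)\sim y^{\nu-1}\mathcal L(y)/\Gamma(\nu)$. Taking $\nu=\psi-1$ gives the last two lines of Eq. (31).

## S4. Mean-field limit uniformly in time

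### A. Evolution over a bounded window

The drift $m$ cancels in $z_i/\bar z$, so we set $m=0$. Conditionally on all diffusivity paths, $\bar z$ is then a positive martingale.

Fix $t_0\ge0$, move the time origin to $t_0$, and put $Z_i(t)=z_i(t_0+t)/\bar z(t_0)$. Bars denote averages over agents. For $t\ge0$, exchangeability gives $\mathbb EZ_i(t)=1$, and variation of constants gives

$$Z_i(t)=\Phi_i(0,t)Z_i(0)+J\int_0^t\Phi_i(t',t)\,\bar Z(t')\,dt'.\tag{S1}$$

Below, $o(1)$ denotes a term whose $L^1$ norm vanishes as $N\to\infty$, uniformly in $t_0$ and for $t$ in bounded intervals.

Average Eq. (S1) over $i$ and replace $\bar\Phi(t',t)$ by $e^{-J(t-t')}$ in the integral. Given the diffusivity paths, $\bar\Phi(t',t)$ is independent of $\bar Z(t')$, which has conditional mean 1. The error therefore has $L^1$ norm at most $J\int_0^t\mathbb E|\bar\Phi(0,v)-e^{-Jv}|\,dv$, which vanishes by the law of large numbers. Thus

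$$\bar Z(t)=h(t)+J\int_0^te^{-J(t-t')}\bar Z(t')\,dt'+o(1),$$

where $h(t)=N^{-1}\sum_i\Phi_i(0,t)Z_i(0)$ is positive and has mean $e^{-Jt}$. Solving this linear equation gives

$$\bar Z(t)=h(t)+J\int_0^th(t')\,dt'+o(1).\tag{S2}$$

For $t_0=0$, $e^{Jt}h(t)$ is an average of independent identically distributed martingales of mean 1, so $h=e^{-Jt}+o(1)$. Then $\bar z=1+o(1)$, and Eq. (S1) gives $z_1=x_1+o(1)$. Hence $z_1/\bar z-x_1\to0$ in probability, uniformly on bounded time intervals.

### B. Loss of memory at long times

Fix $T\ge1$ and let $t_0\ge1$. Equation (S2) gives

$$\mathbb E|\bar Z(t)-\bar Z(T)|\le2e^{-JT}+o(1)\qquad(T\le t\le2T).$$

Set $\tilde x=J\int_T^{2T}\Phi_1(t',2T)\,dt'$. Then $\mathbb E\tilde x\le1$ and $\mathbb E|x_1(t_0+2T)-\tilde x|=e^{-JT}$. Restarting Eq. (S1) at time $T$ gives

$$\mathbb E|Z_1(2T)-\bar Z(T)\,\tilde x|\le3e^{-JT}+o(1).$$

Now write

$$\frac{Z_1(2T)}{\bar Z(2T)}-\tilde x=\frac{[Z_1(2T)-\bar Z(T)\tilde x]+\tilde x\,[\bar Z(T)-\bar Z(2T)]}{\bar Z(2T)}.\tag{S3}$$

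The numerator is small in probability, uniformly in $t_0$, if we take first $T$ and then $N$ large. It remains to bound the denominator from below independently of $T$.

By Eq. (S2), $\bar Z(2T)\ge V+o(1)$, where

$$V=\frac1N\sum_iZ_i(0)I_i,\qquad I_i=J\int_0^1\Phi_i(0,t)\,dt.$$

Variation of constants on $[-1,0]$ and Jensen's inequality give

$$Z_1(0)\ge J\,\min_{-1\le t\le0}\Phi_1(t,0)\,\Big[\int_{-1}^0\frac{dt}{\bar Z(t)}\Big]^{-1}.$$

The integral in brackets has mean 1, because $\bar z$ is a martingale. The minimum and $I_1$ are positive variables whose laws depend on neither $N$ nor $t_0$. Hence $\mathbb P(Z_1(0)I_1<\delta)\to0$ as $\delta\to0$, uniformly in $N$ and $t_0$.

If $V<\delta/2$, more than half of the products $Z_i(0)I_i$ lie below $\delta$. Markov's inequality and exchangeability give

$$\mathbb P(V<\delta/2)\le2\,\mathbb P(Z_1(0)I_1<\delta),$$

which is the required lower bound. Equation (S3) now covers all times beyond $2T+1$, and part A covers the earlier ones. Thus $z_1/\bar z-x_1\to0$ in probability, uniformly in time.

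### C. Convergence in mean

We have $x_1(t)\le\Phi_1(0,t)+J\int_{-\infty}^t\Phi_1(t',t)\,dt'$. The second term has the law of $X$. The first is uniformly integrable on bounded intervals and has mean $e^{-Jt}$. The family $\{x_1(t)\}_{t\ge0}$ is therefore uniformly integrable.

Both $x_1$ and $z_1/\bar z$ are positive with mean 1, so

$$\mathbb E|z_1/\bar z-x_1|=2\,\mathbb E(x_1-z_1/\bar z)_+\le2\,\mathbb E\min\{x_1,\,|z_1/\bar z-x_1|\}.$$

The right side vanishes uniformly in time, which proves Eq. (16).

Finally, for any $L>0$ the largest share of total wealth is at most $L/N+N^{-1}\sum_i(z_i/\bar z-L)_+$. Letting $N\to\infty$ and then $L\to\infty$ shows that its mean tends to zero uniformly in time, for every redraw law.
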